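\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hG}{\widehat G}
\newcommand{\mh}{\widehat m}
\newcommand{\mt}{\widetilde m}
\newcommand{\mb}{\overline m}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}

\title{Empirical partially Bayes multiple testing\\ without bounds on the variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonparametric version of limma estimates the distribution of $n$ unknown variances by maximum likelihood, computes p-values conditional on the sample variances, and applies the Benjamini--Hochberg procedure. The false discovery rate (FDR) guarantee of Ignatiadis and Sen for this method has two hypotheses: the variances lie in a known compact interval, and the number $k$ of discoveries is large ($k\gg n^{3/4}$ when the variances are fixed). We remove the first hypothesis and study when the second can be removed. For arbitrary variances, the excess FDR is $O(\sqrt{d_n/k})$, where $d_n=O(\log^3 n)$ if the variances span a polynomial range and $d_n=o(n)$ under every fixed prior. For fixed variances and dense signals, this improves the rate from $n^{-1/4}$ to $n^{-1/2}$, up to logarithms. With no condition on the discoveries, there is a phase transition in the ratio $B_n$ of the largest to the smallest variance. For four or more degrees of freedom, the FDR is asymptotically controlled, uniformly over all means and variances, if $B_n=o(\log n/(\log\log n)^7)$. Such control fails, at every nominal level, if $B_n$ is any positive multiple of $\log n$.
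\end{abstract}

\section{Introduction}

Consider testing $H_i:\mu_i=0$ for $i=1,\dots,n$ from independent pairs
\begin{equation}\label{eq:model}
(Z_i,S_i^2)\mid\sigma_i^2\;\sim\;\mathcal N(\mu_i,\sigma_i^2)\otimes\frac{\sigma_i^2}{\nu}\chi^2_\nu ,
\end{equation}
where the integer $\nu\ge2$ is fixed and the means are deterministic. In the \emph{hierarchical setting}, the $\sigma_i^2$ are iid draws from an unknown prior $G_*$. In the \emph{compound setting} they are deterministic, and $G_*$ denotes their empirical distribution. A prior $G$ for the variance defines the partially Bayes p-value \citep{cox}
\[
P_G(z,s^2):=\EE_G\big[2\{1-\Phi(|z|/\sigma)\}\mid S^2=s^2\big].
\]
\citet{IS} proposed the following nonparametric counterpart of limma \citep{smyth}.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Algorithm 1.}
\begin{enumerate}
\item From $S_1^2,\dots,S_n^2$, compute the nonparametric maximum likelihood estimator (NPMLE) $\hG$ over all priors on an interval $\Theta$.
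\item Set $P_i:=P_{\hG}(Z_i,S_i^2)$.
\item Run the procedure of \citet{BH} (BH) on $P_1,\dots,P_n$ at level $\alpha\in(0,1)$.
\end{enumerate}}}
\medskip

Throughout, $\Theta$ is any relatively closed subinterval of $(0,\infty)$ with $G_*(\Theta)=1$. In particular, the unconstrained choice $\Theta=(0,\infty)$ is allowed. Let $\mathcal H_0$ be the set of nulls and $n_0$ its size. Let $R_n$ be the number of discoveries, $\FDP_n$ the false discovery proportion, and $\FDR_n:=\EE[\FDP_n]$. Put $n_*:=n_0$ in the hierarchical setting, $n_*:=n$ in the compound setting, and $\alpha_*:=\alpha n_*/n$.

The main result of \citet[Theorems 17 and 17*]{IS} assumes that $\Theta$ is compact. It states that, with $C$ depending on $\Theta$,
\begin{equation}\label{eq:old}
\FDR_n\le\alpha_*+\PP[R_n<k]+\frac Ck\begin{cases}n^{1/2}(\log n)^{5/2}&\text{(hierarchical)},\\ n^{3/4}(\log n)^{5/4}&\text{(compound)}.\end{cases}
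\end{equation}
Those authors ask whether the slower compound rate is an artifact of their proof. They also leave open the multiplicative accuracy of the p-values, which is needed for sparser signals. We improve \eqref{eq:old} in two ways.

\textbf{Arbitrary variances.} With no assumption on $G_*$ or $\Theta$, Theorem~\ref{th:rate} gives in both settings
\begin{equation}\label{eq:new}
\FDR_n\le\alpha_*+\PP[0<R_n<k]+C(\nu)\sqrt{d_n/k}.
\end{equation}
Up to logarithms, $d_n$ counts the widely separated scales among the variances. Under the assumptions of \eqref{eq:old}, and far beyond them, $d_n=O(\log^3n)$. Thus the slower compound rate is an artifact, and $k\gg\log^3n$ discoveries suffice.

\textbf{Arbitrary means.} One would most like to have $\FDR_n\le\alpha+o(1)$ with neither a condition on $R_n$ nor a bound on the variances. This is false. A single variance of order $\log n$, among variances equal to one, destroys FDR control (Theorem~\ref{th:fail}). For $\nu\ge4$, that example is extremal up to a power of $\log\log n$: the desired bound holds whenever $\max_i\sigma_i^2/\min_i\sigma_i^2=o(\log n/(\log\log n)^7)$ (Theorem~\ref{th:all}). For $\nu=2,3$, our positive result still needs a slowly growing number of discoveries.

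\subsection{Related work}

\citet{NLI} extend Algorithm 1 to mean--variance trends and prove asymptotic FDR control under dense signals. In the compound setting, the oracle p-values are valid only on average \citep{armstrong,IS}. For independent p-values of this kind, \citet{BS} show that BH has FDR at most $1.93\alpha$ and that it can reach $7\alpha/6$. So control at level $\alpha$ does not follow from average validity, even if $G_*$ is known. \citet{IR} obtain finite-sample guarantees for different procedures, which recalibrate moderated t-statistics by group invariance. Here we leave Algorithm 1 unchanged.

Our global Hellinger bound follows the usual entropy method \citep{vdG,zhang}. Its logarithmic dependence on the range of the variances parallels a result of \citet{HSS} for normal scale mixtures. \citet{HMQ} prove local Hellinger bounds for Gaussian and Poisson mixtures by comparing the NPMLE with locally perturbed priors. Proposition~\ref{pr:basic} uses a comparison of that type, with a perturbation chosen so that the cross term has a favorable sign. Our treatment of heterogeneous null p-values adapts a leave-one-out argument of \citet{DDR}.

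\section{A Tweedie-type formula and a transfer inequality}\label{sec:transfer}

Write $a:=\nu/2$, $\lambda:=1/\sigma^2$, $X_i:=aS_i^2$ and $Y_i:=(Z_i-\mu_i)^2/2$. Given $\lambda_i$, the variables $X_i$ and $Y_i$ are independent and Gamma distributed, with rate $\lambda_i$ and shapes $a$ and $1/2$. Let $Q_G$ be the law of $(X,Y)$ when $\sigma^2\sim G$. With respect to $\gamma(dx):=x^{a-1}dx/\Gamma(a)$, the density of $X$ is
\[
m_G(x):=\int\lambda^ae^{-\lambda x}\,dG .
\]
This function is decreasing and log-convex. Let $h(G,G'):=\|\sqrt{m_G}-\sqrt{m_{G'}}\|_{L^2(\gamma)}$ be the (unnormalized) Hellinger distance between the marginals, and define $\pi_G$ by $\pi_G(as^2,z^2/2):=P_G(z,s^2)$.

The formula of \citet[Proposition 11]{IS} for $P_G$ involves the marginal density with $\nu+1$ degrees of freedom. The representation of the Gaussian tail due to \citet{craig} gives a formula that involves only the observed marginal.

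\begin{prop}\label{pr:craig}
Let $A$ have density $1/(\pi v\sqrt{v-1})$ on $(1,\infty)$. Then
\[
\pi_G(x,y)=\EE[m_G(x+Ay)]\big/m_G(x).
\]
\end{prop}

It follows that using the wrong prior perturbs the \emph{square root} of the type-I error by at most the Hellinger distance.

\begin{prop}[Transfer inequality]\label{pr:transfer}
For all priors $G,G'$ on $(0,\infty)$ and all $t\in[0,1]$,
\[
\Big|\sqrt{Q_G[\pi_{G'}(X,Y)\le t]}-\sqrt t\,\Big|\le h(G,G').
\]
\end{prop}

The relative error is therefore small at every level $t\gg h^2$. Both results are proved in Supplement~\ref{sup:transfer}.

\section{False discovery rate control for arbitrary variances}\label{sec:rate}

We measure the spread of the variances by
\begin{equation}\label{eq:dn}
d_n:=\inf\big\{D(\log N)^3+n/N+n\,G_*(\mathcal S^c)\big\},
\end{equation}
where the infimum is over integers $N\ge3$ and $1\le D\le N$, and over unions $\mathcal S$ of $D$ intervals of the form $[u,Nu]$. Two choices of $N$ are useful.
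\begin{itemize}
\item Taking $N=n$ gives $d_n=O(\log^3n)$ if $G_*$ lives on an interval whose endpoints have ratio $n^{O(1)}$. The same holds if $\int(\sigma^\epsilon+\sigma^{-\epsilon})dG_*=O(1)$ for some $\epsilon>0$, as for limma's inverse $\chi^2$ prior.
\item Taking $D=1$ and $N$ large but fixed gives $d_n=o(n)$ for every fixed prior $G_*$.
\end{itemize}
Let $V_n(t):=\#\{i\in\mathcal H_0:P_i\le t\}$, and define
\[
\Delta_n:=\begin{cases}\sup_{t\in[0,1]}\big|\sqrt{V_n(t)}-\sqrt{n_0t}\big|&\text{(hierarchical)},\\[2pt] \sup_{t\in[0,1]}\big(\sqrt{V_n(t)}-\sqrt{nt}\big)_+&\text{(compound)}.\end{cases}
\]

\begin{theo}\label{th:rate}
There is $C=C(\nu)$ such that, in both settings and for all $n$, all means and all $G_*$,
\[
\PP\big[\Delta_n^2>C(d_n+s)\big]\le e^{-s}\quad\text{for all }s\ge0 .
\]
Consequently, for all $k\ge1$,
\[
\FDR_n-\alpha_*\;\le\;\EE\big[(\FDP_n-\alpha_*)_+\big]\;\le\;C\sqrt{d_n/k}+\PP[0<R_n<k].
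\]
\end{theo}

By Jensen's inequality, the same bound holds if $\FDP_n$ is replaced by its conditional expectation given the sample variances. Such a conditional guarantee was previously available only in the hierarchical setting. In that setting, the theorem also gives multiplicative calibration: $V_n(t)/(n_0t)\to1$ in probability, uniformly over $t\ge t_n$, if $n_0t_n/d_n\to\infty$. Moreover, if $R_n/n$ stays bounded away from zero with probability tending to one, then the FDR is asymptotically controlled under \emph{every} prior.

The next result shows that two features of \eqref{eq:new} are optimal up to logarithms: the hierarchical rate $n^{-1/2}$ for $k\asymp n$, and the requirement $k\gg d_n$.

\begin{prop}\label{pr:lower}
\begin{enumerate}
\item[a.] Let $\Theta=(0,1]$ and $\sigma_i^2=1$ for all $i$. There is $c=c(\nu,\alpha)>0$ such that $\FDR_n\ge\alpha(n_0/n)(1+cn^{-1/2})$ for all $n$ and all means.
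\item[b.] Let $\Theta=(0,\infty)$, and let $k_n\ge1$ and $D_n\le n$ satisfy $D_n/\{k_n(\log n)^{\nu/2}\}\to\infty$. There are fixed variances taking $D_n$ distinct values, so that $d_n=O(D_n\log^3n)$, for which $\PP[R_n\ge k_n]\to1$ and $\FDR_n\to1$ under the global null.
\end{enumerate}
\end{prop}

The proofs are in Supplement~\ref{sup:rate}.

\section{False discovery rate control for arbitrary means}\label{sec:all}

\subsection{A phase transition in the range of the variances}

For $n\ge16$ and $B\ge1$, define
\[
\rho_n:=(\log\log n)^3\times\begin{cases}(B\log\log n/\log n)^{(\nu-3)/2},&\nu\ge4,\\ \log\log n,&\nu=3,\\ (B\log n)^{1/2},&\nu=2.\end{cases}
\]

\begin{theo}\label{th:all}
Suppose that $G_*([L,BL])=1$ for some $L>0$ and $1\le B\le\log n/(\log\log n)^2$. There is $C=C(\nu)$ such that, in both settings and for all means and all $k\ge1$,
\[
\FDR_n\le\alpha_*+C\big\{(\rho_n/k)^{1/3}+(\log n)^{-\nu}\big\}+\PP[0<R_n<k].
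\]
In particular (take $k=1$), if $\nu\ge4$ and $B=o(\log n/(\log\log n)^7)$, then $\FDR_n\le\alpha_*+o(1)$ uniformly over all means and all such $G_*$.
\end{theo}

The algorithm need not know $L$ or $B$. The condition on $B$ is necessary, apart from the iterated logarithm.

\begin{theo}\label{th:fail}
Fix $\theta>0$. Let all means be zero, $\sigma_1^2=\theta\log n$, and $\sigma_2^2=\dots=\sigma_n^2=1$. There is $p=p(\nu,\theta)>0$ such that, for every $\alpha\in(0,1)$,
\[
\liminf_{n\to\infty}\FDR_n\ge\begin{cases}\alpha+(1-\alpha)p,&\nu\ge4,\\ p,&\nu=2,3.\end{cases}
\]
\end{theo}

With probability bounded away from zero, $S_1^2$ falls within the range of the other sample variances and the NPMLE overlooks unit $1$, while $Z_1$ is large enough to be rejected. Since $p$ does not depend on $\alpha$, no bound of the form $C\alpha+o(1)$ holds. The oracle p-values do satisfy such a bound \citep{BS}, so the failure is caused by estimating the prior.

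\subsection{Localizing the likelihood}

Theorem~\ref{th:all} concerns p-values of order $1/n$. This is below the squared Hellinger error of the NPMLE, so Proposition~\ref{pr:transfer} does not suffice. We need to show that little of that error lies in the far right tail.

Write $m:=m_{G_*}$, $\mh:=m_{\hG}$ and $\delta:=m-\mh$. Let $Q:=Q_{G_*}$, and let $Q_n$ be the empirical distribution of the $X_i$. For $c>0$, put $\phi(\lambda):=c/(c+\lambda)$ and
\begin{equation}\label{eq:g}
g_c(x):=\int\phi(\lambda)\lambda^ae^{-\lambda x}\,d(G_*-\hG)=\int_x^\infty ce^{-c(w-x)}\delta(w)\,dw .
\end{equation}
Then $\mt:=\mh+g_c$ is the mixture corresponding to the positive measure $\phi\,G_*+(1-\phi)\hG$. This measure follows $G_*$ at large variances and $\hG$ at small ones.

\begin{prop}\label{pr:basic}
Let $G_*$ have compact support in $(0,\infty)$. For every $c>0$, the function $\psi:=g_c/(\mh+\mt)$ satisfies
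\[
\frac12\int\psi^2(m+\mh+\mt)\,d\gamma+\frac1c\int\psi^2|\mh'|\,d\gamma\;\le\;2(Q-Q_n)\psi .
\]
\end{prop}

The second term on the left absorbs the sampling noise wherever $\mh$ decays at a rate much larger than $c$. All proofs for this section are in Supplement~\ref{sup:all}.

\section{Discussion}

Algorithm 1 needs no prior knowledge of the range of the variances, and it tolerates great heterogeneity when there are many discoveries. When there are only a few, a single unit with a large variance can invalidate it. This is related to the concern about hypervariable genes that motivates robust versions of limma \citep{phipson}.

Three questions remain open. We do not know whether $B=o(\log n)$ suffices in Theorem~\ref{th:all}. For $\nu=2,3$ and bounded $B$, that theorem requires $k\gg(\log n)^{1/2}(\log\log n)^3$ and $k\gg(\log\log n)^4$, respectively, and we have not removed this requirement. Finally, we have no lower bound matching the rate $k^{-1/2}$ of Theorem~\ref{th:rate} outside the dense hierarchical case.

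\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{prop}{0}
\renewcommand{\theprop}{S\arabic{prop}}

\section{Notation and auxiliary lemmata}

Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $\nu$. Let $\cI:=\mathcal H_0$ in the hierarchical setting and $\cI:=\{1,\dots,n\}$ in the compound setting. In both settings the pairs $(X_i,Y_i)$ are independent. Their laws sum to $nQ$ over all $i$, and to $n_*Q$ over $i\in\cI$. For $i\in\mathcal H_0$ we have $P_i=\pi_{\hG}(X_i,Y_i)$. We write $\mb:=m+\mh$.

We take $\hG$ to be a measurable function of the unordered sample, and describe its support in terms of $\lambda$. Call $\lambda$ admissible if $1/\lambda\in\Theta$. Differentiating the log-likelihood in the direction of a point mass gives \citep{lindsay}
\begin{equation}\label{eq:kkt}
\cD(\lambda):=Q_n\big[\lambda^ae^{-\lambda X}/\mh(X)\big]\le1\quad\text{for all admissible }\lambda .
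\end{equation}
Equality holds on the support of $\hG$, because $\int\cD\,d\hG=1$. The function $\cD$ is strictly increasing below $a/\max_iX_i$ and strictly decreasing above $a/\min_iX_i$. So, for any admissible $\lambda_0$, all support points satisfy
\begin{equation}\label{eq:supp}
\min\{\lambda_0,\,a/\max\nolimits_iX_i\}\le\lambda\le\max\{\lambda_0,\,a/\min\nolimits_iX_i\}.
\end{equation}

\begin{lemm}\label{le:approx}
Suppose that for every $\omega$, the map $s\mapsto q(e^s,\omega)$ extends analytically to $|\mathrm{Im}\,s|\le1$ with modulus at most $C$. Fix $\varepsilon\in(0,1/2)$ and a union of $M$ intervals of the form $[\lambda_0,e\lambda_0]$. For a signed measure $\xi$ on this union, with total variation $\|\xi\|$, let $q_\xi:=\int q(\lambda,\cdot)\,d\xi(\lambda)$. Then, in the supremum norm:
\begin{enumerate}
\item[a.] every $q_\xi$ is within $\varepsilon\|\xi\|$ of a fixed linear space of dimension $\lesssim M\log(1/\varepsilon)$;
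\item[b.] $\{q_\xi:\|\xi\|\le1\}$ splits into at most $\exp\{CM\log(1/\varepsilon)\log(M/\varepsilon)\}$ cells of diameter at most $\varepsilon$.
\end{enumerate}
\end{lemm}
\begin{proof}
Expand in $s=\log\lambda$ around the midpoint of each interval, keeping $r\asymp\log(1/\varepsilon)$ terms. By Cauchy's estimate, the coefficients are at most $C$ and the remainder is at most $C2^{1-r}$. This proves part a. The approximation depends on $\xi$ through $Mr$ moments, each bounded by $\|\xi\|$. Rounding them to multiples of $\varepsilon/(4CMr)$ proves part b.
\end{proof}

\begin{lemm}\label{le:conc}
\begin{enumerate}
\item[a.] If $T$ is a sum of independent $[0,\beta]$-valued variables, then $|\sqrt T-\sqrt{\EE T}|\lesssim\sqrt{\beta s}$ with probability at least $1-2e^{-s}$.
\item[b.] Suppose that a class of $[-1,1]$-valued functions splits into at most $e^E$ cells, and that $|f_1-f_2|\le\eta$ within each cell, for a fixed $[0,2]$-valued function $\eta$. Put $\tau:=Q\eta+(E+s)/n$. With probability at least $1-4e^{-s}$, every $f$ in the class satisfies $|(Q_n-Q)f|\lesssim\sqrt{\tau Qf^2}+\tau$.
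\end{enumerate}
\end{lemm}
\begin{proof}
Part a follows from Bernstein's inequality. For part b, apply that inequality to $\eta$ and, with a union bound, to one representative $f_j$ of each cell. For $f$ in the cell of $f_j$, use $Qf_j^2\le2Qf^2+4Q\eta$ and $|(Q_n-Q)(f-f_j)|\le(Q_n+Q)\eta\lesssim\tau$.
\end{proof}

\section{Proofs for Section~\ref{sec:transfer}}\label{sup:transfer}

\begin{proof}[Proof of Proposition~\ref{pr:craig}]
The variable $1/A$ is $\mathrm{Beta}(1/2,1/2)$. Its product with an independent standard exponential variable is Gamma with shape $1/2$. Hence
\begin{equation}\label{eq:craig}
\PP[Y\ge y\mid\lambda]=\EE[e^{-\lambda yA}].
\end{equation}
Integrate against the posterior $\lambda^ae^{-\lambda x}dG/m_G(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:transfer}]
We may assume $0<t<1$. The function $\pi_{G'}(x,y)$ is continuous and decreases strictly from $1$ to $0$ in $y$. It is nondecreasing in $x$, by Proposition~\ref{pr:craig} and log-convexity. So $\{\pi_{G'}\le t\}=\{y\ge y(x)\}$ for a continuous nondecreasing function $y(\cdot)$. By Proposition~\ref{pr:craig},
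\begin{equation}\label{eq:rej}
Q_G[\pi_{G'}\le t]=\EE\int m_G(x+Ay(x))\,\gamma(dx),
\end{equation}
and this equals $t$ when $G=G'$. For fixed $A$, the map $T(x):=x+Ay(x)$ satisfies $T(x)\ge x$ and $T(x')-T(x)\ge x'-x$ for $x'>x$. Since $a\ge1$, it follows that $\int f\circ T\,d\gamma\le\int f\,d\gamma$ for all $f\ge0$. The triangle inequality in $L^2$ now gives
\[
\Big|\sqrt{Q_G[\pi_{G'}\le t]}-\sqrt t\Big|^2\le\EE\int(\sqrt{m_G}-\sqrt{m_{G'}})^2\circ T\,d\gamma\le h^2(G,G').\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:rate}}\label{sup:rate}

\subsection{Proof of Theorem~\ref{th:rate}}\label{sup:thrate}

Fix $N,D,\mathcal S$ for which the quantity in \eqref{eq:dn} has a value $d\le2d_n$. Note that $d\ge1$.

\medskip\noindent\textbf{Step 1 (partitioning the priors).}
Let $\cK$ be the union of the intervals $[u/N,N^2u]$, where $[u,Nu]$ runs over the intervals of $\mathcal S$. Then $Q[X\notin\cK]\le G_*(\mathcal S^c)+C/N\lesssim d/n$. Consider the kernel
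\[
q(\lambda;x,y):=(\lambda x)^ae^{-\lambda x}\,\EE[e^{-\lambda yA}],\qquad x\in\cK,\ y\ge0 .
\]
It satisfies the hypothesis of Lemma~\ref{le:approx}, and $\int q\,dG=x^am_G(x)\pi_G(x,y)$. It is $O(N^{-6})$ unless $\lambda$ lies in one of the intervals $[N^{-8}/u,N^8/u]$. Apply Lemma~\ref{le:approx}b with $M\lesssim D\log N$. The priors split into at most $e^{Cd}$ cells, within each of which $\int q\,dG$ varies by $O(N^{-6})$.

Let $\cK(G):=\{x\in\cK:x^am_G(x)\ge N^{-3}\}$. For $G,G'$ in one cell, $x\in\cK(G)$ and $y\ge0$, we obtain
\begin{equation}\label{eq:cell}
|\pi_G(x,y)-\pi_{G'}(x,y)|\lesssim N^{-3}.
\end{equation}
Also $\int_{\cK\setminus\cK(G)}m_G\,d\gamma\lesssim N^{-3}D\log N\le1/N$. Since $m\le2m_G+2(\sqrt m-\sqrt{m_G})^2$, this gives
\begin{equation}\label{eq:bad}
Q[X\notin\cK(G)]\lesssim d/n+h^2(G,G_*).
\end{equation}

\noindent\textbf{Step 2 (Hellinger distance).}
Let $f_G:=(m_G-m)/(m_G+m)$ and $\chi_G:=\int(m_G-m)^2/(m_G+m)\,d\gamma$. Then
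\[
Qf_G=-\chi_G/2,\qquad Qf_G^2\le\chi_G,\qquad h^2(G,G_*)\le\chi_G .
\]
We have $f_{\hG}\ge(1-m/\mh)/2$, so integrating \eqref{eq:kkt} against $G_*$ gives $Q_nf_{\hG}\ge0$. Within a cell, $f_G$ varies by $O(N^{-3})$ on $\cK(G_*)$. Lemma~\ref{le:conc}b and \eqref{eq:bad} yield $\chi_{\hG}\lesssim\sqrt{\tau\chi_{\hG}}+\tau$ with $\tau\lesssim(d+s)/n$. Hence, with probability at least $1-4e^{-s}$,
\begin{equation}\label{eq:hell}
n\,h^2(\hG,G_*)\lesssim d+s .
\end{equation}

\noindent\textbf{Step 3 (counting).}
In each cell, fix a prior $G_j$ that minimizes $h(\cdot,G_*)$ to within $n^{-1/2}$. Let $V(G,t):=\#\{i\in\cI:\pi_G(X_i,Y_i)\le t\}$. Apply Lemma~\ref{le:conc}a with a union bound, and then Proposition~\ref{pr:transfer} and \eqref{eq:bad}. With probability at least $1-e^{-s}$, for all $j$ and all multiples $t\in[0,1]$ of $N^{-3}$,
\begin{equation}\label{eq:counts}
\big|\sqrt{V(G_j,t)}-\sqrt{n_*t}\big|^2+\#\{i:X_i\notin\cK(G_j)\}\lesssim d+s+nh^2(G_j,G_*).
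\end{equation}
For the cell containing $\hG$, the right side is $O(d+s)$ by \eqref{eq:hell}. By \eqref{eq:cell}, every $t\in[0,1]$ has grid points $t^\pm$ within $O(N^{-3})$ such that
\[
V(G_j,t^-)-C(d+s)\le V(\hG,t)\le V(G_j,t^+)+C(d+s).
\]
Thus $\sup_t|V(\hG,t)^{1/2}-(n_*t)^{1/2}|^2\lesssim d+s$. We have $V_n(t)\le V(\hG,t)$, with equality in the hierarchical setting. Replacing $s$ by $s+\log5$ proves the first claim.

If $R_n\ge1$, then $\FDP_n=V_n(\alpha R_n/n)/R_n$. Hence $\sqrt{\FDP_n}\le\sqrt{\alpha_*}+\Delta_n/\sqrt{R_n}$, and so
\begin{equation}\label{eq:fdp}
\FDP_n\le\alpha_*+2\Delta_n/\sqrt{R_n}.
\end{equation}
The second claim follows, since $\EE\Delta_n\lesssim\sqrt{d_n}$.\qed

\subsection{Proof of Proposition~\ref{pr:lower}}

\textbf{Part a.} The admissible set is $[1,\infty)$, so $\cD=1$ and $\cD'\le0$ on the support of $\hG$. Integrating $\cD'$ against $\hG$ gives $a\int\sigma^2d\hG\le Q_nX$. Let $e_i:=1-\EE_{\hG}[\sigma^2\mid X=X_i]\in[0,1]$. Then
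\[
\frac1n\sum_ie_i=1-\int\sigma^2\cD\,d\hG\ge(1-Q_nX/a)_+ .
\]
By exchangeability and the central limit theorem, $\EE e_i\gtrsim n^{-1/2}$.

Define $y_\alpha$ by $\EE[e^{-y_\alpha A}]=(1+\alpha)/2$, and put $c_1:=\min\{y_\alpha,(1-\alpha)/2\}$. For a null $i$, the variable $U_i:=2\{1-\Phi(|Z_i|)\}$ is uniform and independent of the sample variances. If $U_i\le(1+\alpha)/2$, then $P_i\le(1-c_1e_i)U_i$. This follows from \eqref{eq:craig}, from $A\ge1$, and from the bound $e^{-(\lambda-1)y_\alpha}\le1-c_1(1-1/\lambda)$ for $\lambda\ge1$. So the distribution function $F_i$ of $P_i$ given the sample variances satisfies $F_i(t)\ge(1+c_1e_i)t$ for $t\le\alpha$. Let $R^{(i)}$ be the number of discoveries after $P_i$ is set to zero. The usual leave-one-out identity gives
\[
\FDR_n=\sum_{i\in\mathcal H_0}\EE\big[F_i(\alpha R^{(i)}/n)/R^{(i)}\big]\ge\frac\alpha n\sum_{i\in\mathcal H_0}(1+c_1\EE e_i).
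\]

\noindent\textbf{Part b.} Set $\sigma_i^2:=M^{\min(i,D_n)}$. Let $M\to\infty$, holding $n$ and all $(X_i,Y_i)/\sigma_i^2$ fixed. Write $\omega_j(\lambda):=\lambda^ae^{-\lambda X_j}/\{n\mh(X_j)\}$. By \eqref{eq:kkt}, $\omega_j(a/X_j)\le1$, and therefore $\omega_j(\lambda)\lesssim(\lambda X_j)^ae^{-\lambda X_j}$.

Fix $i<D_n$. The fitted posterior $n\omega_i\,d\hG$ puts mass $1-o(1)$ on $\{M^{-1/2}\le\lambda X_i\le M^{1/2}\}$. Uniformly on this set, $\sum_{j\ne i}\omega_j(\lambda)(1+\lambda X_j)\to0$. At support points, the equations $\cD=1$ and $\cD'=0$ read $\sum_j\omega_j=1$ and $\sum_j\omega_j(a-\lambda X_j)=0$. Hence $\lambda X_i\to a$ uniformly over the support points in this set, and $P_i\to2\{1-\Phi(|Z_i|/S_i)\}$.

These limits are independent. Since $Z_i/S_i\sim t_\nu$, each is below $\alpha/n$ with probability at least $c(\nu,\alpha)(\log n)^{-\nu/2}$. So, if $M=M_n$ grows fast enough, at least $k_n$ of the p-values are below $\alpha/n$ with probability tending to one. All of them are false discoveries.\qed

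\section{Proofs for Section~\ref{sec:all}}\label{sup:all}

\subsection{Proof of Proposition~\ref{pr:basic}}

Write $g=g_c$ and $v:=g/\mh>-1$. Then $\psi=v/(2+v)\in(-1,1)$ and $2\psi\le v$. By \eqref{eq:kkt} and its equality case,
\begin{equation}\label{eq:test}
2Q_n\psi\le Q_nv=\int\phi\,\cD\,d(G_*-\hG)\le\int\phi\,d(G_*-\hG)=\int g\,d\gamma .
\end{equation}
Regard $\chi:=2\psi-\psi^2/2$ as an increasing function of $v$, and let $\Psi(v):=\int_0^v\chi$. Then $0\le\Psi(v)\le3|v|$ and
\[
v\chi(v)-\Psi(v)=\int_0^\psi\frac{2p(2-p)}{1-p}\,dp\ge\psi^2 .
\]
Differentiating in $x$ gives
\[
-g'\chi=-(\mh\Psi)'+|\mh'|(v\chi-\Psi).
\]
The function $\mh\Psi$ is nonnegative and decays exponentially, and $x^{a-1}$ is nondecreasing. Integration by parts therefore gives $-\int(\mh\Psi)'d\gamma\ge0$. Next, $2\mt\psi-g=\psi^2(\mh+\mt)$, so $\mt\chi\ge g+\psi^2(\mh+\mt)/2$. Finally, \eqref{eq:g} gives $m=\mt-g'/c$. Combining these facts,
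\[
2Q\psi-\frac12Q\psi^2=\int\Big(\mt-\frac{g'}c\Big)\chi\,d\gamma\ge\int g\,d\gamma+\frac12\int\psi^2(\mh+\mt)\,d\gamma+\frac1c\int\psi^2|\mh'|\,d\gamma .
\]
Now use \eqref{eq:test}.\qed

\subsection{The error of the NPMLE in the right tail}

From now on $\ell:=\log n$, $b:=\log\ell$, and $n$ is large. After rescaling, $G_*$ is supported on $\lambda\in[1/B,1]$. In this subsection we only assume $B\le\ell^2$. Then $-m'/m\in[1/B,1]$ and $\ell^{-\nu}\le m(0)\le1$.

Let $K=K(\nu)$ be a sufficiently large constant, and put $x_0:=\ell^{-3\nu-13}$. Define $x_1<x_2<x_3$ by
\[
nm(x_1)=\ell^{2K},\qquad nm(x_2)=\ell^K,\qquad nm(x_3)=\ell^{-K}.
\]
Then $\ell/2\le x_1\le x_2\le B\ell$ and $x_3-x_2\le2KBb$. Moreover,
\begin{equation}\label{eq:far}
\int_{x_3}^\infty w^am(w)\,dw\lesssim\ell^{3a+2-K}/n .
\end{equation}

\begin{lemm}\label{le:local}
There are an event $\Omega$ and a variable $W\ge0$, both determined by $X_1,\dots,X_n$, with $\PP[\Omega^c]\lesssim\ell^{-\nu}$ and $\EE W\lesssim b^2$, such that on $\Omega$:
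\begin{enumerate}
\item[a.] $nh^2(\hG,G_*)\lesssim\ell^3$, $\;\mh(0)\lesssim\ell^{\nu+3}$, and $|\delta|\le\ell^{-3}m$ on $[x_0,x_2+1]$;
\item[b.] $n\int g_c^2/\mb\,d\gamma\lesssim b^3+cx_2W$ for all $c\in[\ell^{-2},\ell^{\nu+1}]$.
\end{enumerate}
\end{lemm}

\begin{proof}
The event $\Omega$ is the intersection of the finitely many events used below. Each fails with probability $O(\ell^{-\nu})$, and none depends on $c$.

\medskip\noindent\textbf{Step 1 (part a).}
Write $h=h(\hG,G_*)$. The bound on $h$ is \eqref{eq:hell} with $s=\ell$. Let $x_-:=(n\ell^\nu)^{-1/a}$. By $m\le1$ and \eqref{eq:far}, we may assume that all $X_i$ lie in $[x_-,x_3]$. By \eqref{eq:supp}, $\hG$ is then supported on $\ell^{-4}\le\lambda\le a/x_-\le n^2$. Hence
\[
\mh(0)\le e^a\mh(x_-)\le e^a\{2+2h^2/\gamma([0,x_-])\}\lesssim\ell^{\nu+3}.
\]
Suppose that $|\delta(x)|>\ell^{-3}m(x)$ at some $x\in[x_0,x_2+1]$. Since $\mh$ is decreasing and $\log m$ is $1$-Lipschitz, $|\delta|\ge\ell^{-3}m/2$ on $[x-x_0/2,x]$ or on $[x,x+x_0/2]$. Then $nh^2\gtrsim x_0^a\ell^{K-6}$, which is impossible for large $K$.

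\medskip\noindent\textbf{Step 2 (decomposition).}
Fix $c$, write $g=g_c$, and let $\psi$ be as in Proposition~\ref{pr:basic}. For $x\le x_1$, split the last integral in \eqref{eq:g} at $x_0$ and $x_2$. Part a gives
\begin{equation}\label{eq:gsup}
|g(x)|\le Ccx_0\ell^{\nu+3}\ind\{x\le x_0\}+\ell^{-3}m(x)+\mb(x_2)\le2\ell^{-3}m(x).
\end{equation}
Also $\mh\ge m/2$ on $[0,x_1]$, by part a and monotonicity. Define $r$ by
\[
\psi=r+\frac g{2m}\ind_{(x_0,x_1]}+\psi\ind_{(x_1,x_3]}+\psi\ind_{(x_3,\infty)} .
\]
By \eqref{eq:far}, the last term contributes at most $1/n$ to $(Q-Q_n)\psi$. We treat the other three in turn.

Both $\mh$ and $\mt$ are Laplace transforms of positive measures on $[\ell^{-4},n^2]$ with mass at most $n$. In Steps 3 and 4, Lemma~\ref{le:conc}b is applied to the deterministic class built from all pairs of such transforms that obey the stated pointwise bounds. Lemma~\ref{le:approx} is used with $q(\lambda,u)=e^{-\lambda u}$, $u\ge0$. At points $x\ge x_0$, rates $\lambda>\ell^2/x_0$ contribute at most $ne^{-\ell^2}$ to either transform. This is negligible at all precisions used below, so at such points we may take $M\lesssim b$.

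\medskip\noindent\textbf{Step 3 (the remainder).}
On $(x_0,x_1]$ we have $r=\psi(2\delta-g)/(2m)$, so $|r|\le2\ell^{-3}|\psi|$. On $[0,x_0]$ we have $|r|=|\psi|\le2|g|/m$. Thus $|r|\le4\ell^{-3}$ everywhere. Jensen's inequality in \eqref{eq:g} gives
\[
x^{a-1}g(x)^2\le c\int\delta(w)^2w^{a-1}dw\lesssim c\,\mb(0)h^2\lesssim\ell^{2\nu+7}/n .
\]
Since $m\gtrsim\ell^{-\nu}$ on $[0,x_0]$, the choice of $x_0$ yields $Qr^2\lesssim\ell^{-6}(Q\psi^2+1/n)$.

On $[0,x_1]$, where $\mh\ge m/2$, the value of $r$ is a $Cn$-Lipschitz function of $(\mh,\mt)$. Apply Lemma~\ref{le:approx}b with $M\lesssim\ell$ and $\varepsilon=n^{-4}$. The possible functions $\ell^3r/4$ split into $e^{C\ell^3}$ cells of diameter at most $1/n$. Lemma~\ref{le:conc}b with $s=\ell$ gives
\[
|(Q-Q_n)r|\lesssim\sqrt{\ell^3Qr^2/n}+1/n\lesssim\sqrt{Q\psi^2/n}+1/n .
\]

\noindent\textbf{Step 4 (the interval $(x_1,x_3]$).}
The functions $\mh(x_1+\cdot)$ and $\mt(x_1+\cdot)$ are Laplace transforms of measures with mass at most $\mb(x_1)\le3\ell^{2K}/n$. On $(x_1,x_3]$ we have $\mt\ge cm/(1+c)\ge\ell^{-K-3}/n$, and this interval has $Q$-probability $O(\ell^{2K+3a}/n)$. Apply Lemma~\ref{le:approx}b with $M\lesssim b$ and $\varepsilon=\ell^{-6K}$. The possible functions $\psi\ind_{(x_1,x_3]}$ split into $e^{Cb^3}$ cells, with $\eta=C\ell^{3-3K}\ind_{(x_1,x_3]}$ and hence $Q\eta\le1/n$. Lemma~\ref{le:conc}b with $s=\nu b$ gives
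\[
|(Q-Q_n)(\psi\ind_{(x_1,x_3]})|\lesssim\sqrt{b^3Q\psi^2/n}+b^3/n .
\]

\noindent\textbf{Step 5 (the linear term).}
For $j\ge1$, let $L_j:=2^jKb$ and
\[
I_j:=\{x\in(x_0,x_1]:e^{L_j}\le nm(x)<e^{2L_j}\}.
\]
We consider only the nonempty $I_j$. They have $L_j\le\ell$, so there are $O(b)$ of them. If $z_j$ is the left endpoint of $I_j$, then $g(z_j+\cdot)$ is the Laplace transform of a signed measure with total variation at most $\mb(z_j)\le3e^{2L_j}/n$. Apply Lemma~\ref{le:approx}a with $\varepsilon=e^{-4L_j}$. We obtain a deterministic space $\mathcal V_j$ of dimension $\lesssim bL_j$, and some $f_j\in\mathcal V_j$, with
\[
|(g/m)\ind_{I_j}-f_j|\le\eta_j:=4e^{-3L_j}\ind_{I_j}.
\]
Here $Q\eta_j\le C\ell^{3a}e^{-L_j}/n\le\ell^{-K}/n$. By Markov's inequality, we may assume that $\sum_j(Q+Q_n)\eta_j\le1/n$. Define
\[
W_j:=n\sup_{f\in\mathcal V_j,\ Qf^2\le1}\{(Q-Q_n)f\}^2,\qquad W:=\sum_jW_j/L_j .
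\]
Expanding in an orthonormal basis of $\mathcal V_j\subset L^2(Q)$ shows that $\EE W_j\le\dim\mathcal V_j$. Hence $\EE W\lesssim b^2$.

For $x\in I_j$, log-convexity and part a give
\[
\frac{|\mh'(x)|}{\mh(x)}\ge\frac1{x_2}\log\frac{\mh(x)}{\mh(x_2)}\ge\frac{L_j}{3x_2},
\]
and \eqref{eq:gsup} gives $|g|/m\le3|\psi|$. Put $T_j:=\int_{I_j}\psi^2|\mh'|\,d\gamma+\ell^{-K}/n$. Since $x_2/L_j\ge1/2$, we get $Qf_j^2\lesssim x_2T_j/L_j$. Therefore
\[
|(Q-Q_n)f_j|\le\sqrt{W_jQf_j^2/n}\le\frac{T_j}{2c}+\frac{Ccx_2W_j}{nL_j}.
\]

\noindent\textbf{Step 6 (conclusion).}
Insert Steps 3--5 into Proposition~\ref{pr:basic}. Up to $O(1/n)$, the sum $\sum_jT_j/(2c)$ is absorbed by the second term on its left side. Up to $O(b^3/n)$, the terms involving $Q\psi^2$ are absorbed by $\frac12\int\psi^2m\,d\gamma$. What remains is
\[
n\int\frac{g^2}{\mh+\mt}\,d\gamma\lesssim b^3+cx_2W .
\]
Part b follows because $\mh+\mt\le2\mb$.
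\end{proof}

We shall pass from $g_c$ back to $\delta$ with the following bound. It holds because $1-\phi(\lambda)\le\lambda/c$ and $\mb$ is log-convex:
\begin{equation}\label{eq:back}
|\delta(w)-g_c(w)|\le\frac{|\mb'(w)|}c\le\frac{\mb(w)}{c(w'-x)}\log\frac{\mb(x)}{\mb(w')}\qquad\text{for }x<w'\le w .
\end{equation}

\subsection{Proof of Theorem~\ref{th:all}}

Let $\varepsilon:=\max\{(\rho_n/k)^{1/3},\ell^{-\nu}\}$. By enlarging $C$, we may assume that $\varepsilon\le1/4$ and that $n$ is large. Put $k_0:=\lceil\ell^{2\nu+3}\rceil$ and $W':=(W+b)/b^2$, so that $\EE W'\lesssim1$. Let $\Lambda(t):=Q[\pi_{\hG}\le t]$, computed with $\hG$ held fixed.

\medskip\noindent\textbf{Step 1 (calibration at small levels).}
We claim that on $\Omega$,
\begin{equation}\label{eq:calib}
n\Lambda(t)\le(1+8\varepsilon)nt+CW'\rho_n/\varepsilon^2+C\ell^{-\nu}\quad\text{for }0<t\le2k_0/n .
\end{equation}
Let $y(\cdot)$ be the boundary of $\{\pi_{\hG}\le t\}$. For every $x$, monotonicity in $x$ and Lemma~\ref{le:local}a give
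\[
\pi_{\hG}(x,x_2)\ge\frac{\mh(x_2+1)}{\mh(0)}\,\PP[A\le1+1/x_2]\gtrsim\frac{\ell^{K-\nu-5}}n .
\]
This exceeds $t$ for large $K$. Hence
\begin{equation}\label{eq:ylow}
y(x)\ge x_2\ge\ell/2\quad\text{for all }x .
\end{equation}
By \eqref{eq:rej}, $\Lambda(t)=\int\kappa m\,dw$ and $t=\int\kappa\mh\,dw$, where
\[
\kappa(w):=\int_{\{x:\,x+y(x)<w\}}\frac{\sqrt{y(x)}}{\pi(w-x)\sqrt{w-x-y(x)}}\,\gamma(dx).
\]
The domain of integration is an interval $(0,x_w)$ with $x_w\le(w-x_2)_+$. On it, $w-x-y(x)\ge x_w-x$ because $y(\cdot)$ is nondecreasing, and $\sqrt{y(x)}/(w-x)\le x_2^{-1/2}$. Thus
\begin{equation}\label{eq:kappa}
\kappa(w)\lesssim(w-x_2)_+^{a-1/2}x_2^{-1/2}.
\end{equation}
In particular, $\int_{x_3}^\infty\kappa m\le\ell^{-\nu}/n$ by \eqref{eq:far}.

Split $[x_2,x_3]$ into the pieces $J_u$ on which $u\le w-x_2+1<2u$, for powers of two $1\le u\le3KBb$. On $J_u$, take $c=c_u:=3Kb/(\varepsilon u)\in[1/B,\ell^{\nu+1}]$. Then \eqref{eq:back}, with $x=x_2-1$ and $w'=w$, gives $|\delta-g_c|\le\varepsilon\mb$ on $J_u$. Since $cx_2\ge\ell/(2B)\ge b^2/2$, the bound in Lemma~\ref{le:local}b is $O(cx_2b^2W')$. By the Cauchy--Schwarz inequality and \eqref{eq:kappa},
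\[
\Big(\int_{J_u}\kappa|g_c|\Big)^2\lesssim\int\frac{g_c^2}{\mb}\,d\gamma\cdot\int_{J_u}\kappa^2\,\mb\,w^{1-a}\,dw\lesssim\frac{b^3W'}{\varepsilon n}\Big(\frac u{x_2}\Big)^{a-3/2}\int_{J_u}\kappa\mb .
\]
In each of the three cases defining $\rho_n$, we have $b^3\sum_u(u/x_2)^{a-3/2}\lesssim\rho_n$. Sum over $u$, and use $\int\kappa\mb=\Lambda+t$, where $\Lambda=\Lambda(t)$:
\begin{align*}
\Lambda-t&\le\varepsilon(\Lambda+t)+C\Big\{\frac{W'\rho_n(\Lambda+t)}{\varepsilon n}\Big\}^{1/2}+\frac{\ell^{-\nu}}n\\
&\le2\varepsilon(\Lambda+t)+\frac{CW'\rho_n}{\varepsilon^2n}+\frac{\ell^{-\nu}}n .
\end{align*}
Rearranging proves \eqref{eq:calib}.

\medskip\noindent\textbf{Step 2 (conditional null distributions).}
Let $\mathcal F$ be generated by all $X_i$ and $\sigma_i$, and let $F_i(t):=\PP[\pi_{\hG}(X_i,Y_i)\le t\mid\mathcal F]$. We have
\[
\PP[Y_i\ge\ell/2\mid\mathcal F]\le e^{-\ell/(2B)}\le\beta:=e^{-b^2/2}.
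\]
By \eqref{eq:ylow}, $F_i(k_0/n)\le\beta$ on $\Omega$. Note that $\beta$ decays faster than any power of $\ell$.

Take the priors $G_j$ and the grid of Supplement~\ref{sup:thrate}, with $N=n$ and $D=1$. For a grid point $t'$, the variables
\[
U_i(j,t'):=\PP[\pi_{G_j}(X_i,Y_i)\le t',\ Y_i\ge\ell/2\mid X_i,\sigma_i]
\]
are independent over $i$ and lie in $[0,\beta]$. Let $\Omega'\subset\Omega$ be the event on which \eqref{eq:counts} holds with $s=\ell$ and, for all $j$ and $t'$,
\[
\Big(\sum_{i\in\cI}U_i(j,t')\Big)^{1/2}\le\Big(\sum_{i\in\cI}\EE U_i(j,t')\Big)^{1/2}+C\sqrt{\beta\ell^3}.
\]
Then $\Omega'\in\mathcal F$, and $\PP[\Omega'^c]\lesssim\ell^{-\nu}$ by Lemma~\ref{le:conc}a.

On $\Omega'$, consider the cell $j$ containing $\hG$ and any $t\le k_0/n$. By \eqref{eq:cell}, \eqref{eq:bad}, \eqref{eq:counts} and \eqref{eq:ylow}, there is a grid point $t'$ with
\[
\sum_{i\in\cI}F_i(t)\le\sum_{i\in\cI}U_i(j,t')+C\beta\ell^3,\qquad\sum_{i\in\cI}\EE U_i(j,t')\le n_*\Lambda(t+Cn^{-3})+C\beta\ell^3 ,
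\]
where the expectations treat $j$ as fixed. Proposition~\ref{pr:transfer} gives $n\Lambda(t+Cn^{-3})\lesssim k_0$. Hence $\sum_{i\in\cI}F_i(t)\le n_*\Lambda(t+Cn^{-3})+\ell^{-\nu}$. Together with \eqref{eq:calib} and the choice of $\varepsilon$, this shows that on $\Omega'$,
\begin{equation}\label{eq:sumF}
\frac1j\sum_{i\in\mathcal H_0}F_i(\alpha j/n)\le\alpha_*+C\varepsilon(1+W')\quad\text{for all integers }j\in[k,k_0].
\end{equation}

\noindent\textbf{Step 3 (the BH procedure).}
Given $\mathcal F$, the p-values are independent. Let $N(j):=\#\{i:P_i\le\alpha j/n\}$, and let $N_{-i}(j)$ be the same count without unit $i$. Define
\begin{gather*}
R^{(i)}:=\max\{j\le k_0:1+N_{-i}(j)\ge j\},\qquad R^+:=\max\{j\le k_0:1+N(j)\ge j\},\\
E_i:=\{1+N_{-i}(j)<j\text{ for all }k_0<j\le n\}\subset\{R_n\le k_0\}.
\end{gather*}
If $i$ is rejected and $R_n\le k_0$, then $N(j)=1+N_{-i}(j)$ for all $j\ge R_n$. So $R^{(i)}=R_n$ and $E_i$ holds. The pair $(R^{(i)},E_i)$ is conditionally independent of $P_i$. Moreover, $R^{(i)}=R^+$ when $P_i>\alpha k_0/n$, and for a null $i$ this has conditional probability at least $1-\beta$ on $\Omega'$. Hence, on $\Omega'$,
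\begin{align*}
\EE\big[\FDP_n\ind\{k\le R_n\le k_0\}\mid\mathcal F\big]
&\le\sum_{i\in\mathcal H_0}\EE\Big[\frac{F_i(\alpha R^{(i)}/n)}{R^{(i)}}\ind\{R^{(i)}\ge k\}\ind_{E_i}\Bigm|\mathcal F\Big]\\
&\le\frac1{1-\beta}\,\EE\Big[\sum_{i\in\mathcal H_0}\frac{F_i(\alpha R^+/n)}{R^+}\ind\{R^+\ge k,\ R_n\le k_0\}\Bigm|\mathcal F\Big].
\end{align*}
By \eqref{eq:sumF},
\[
\EE[\FDP_n\ind\{k\le R_n\le k_0\}]\le\alpha_*\PP[R_n\le k_0]+C\varepsilon .
\]
By \eqref{eq:fdp} and $d_n\lesssim\ell^3$,
\[
\EE[\FDP_n\ind\{R_n>k_0\}]\le\alpha_*\PP[R_n>k_0]+C\ell^{-\nu}.
\]
Adding these two bounds and $\PP[0<R_n<k]$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:fail}}

Constants may now also depend on $\theta$ and $\alpha$. Under the global null, $\FDR_n=\PP[R_n\ge1]$.

\medskip\noindent\textbf{Step 1 (a necessary condition for support points).}
Up to mass $1/n$, $G_*$ is the point mass at $1$. By \eqref{eq:hell}, with probability tending to one, $\mh$ is within Hellinger distance $n^{-1/3}$ of $e^{-x}$. The convex function $\log\{e^x\mh(x)\}$ is then $O(n^{-1/3})$ in absolute value at some point of each of $[1,2]$, $[3,4]$ and $[5,6]$. Extending the two chords between consecutive such points shows that it is at least $-Cn^{-1/3}(1+x)$ for all $x\ge0$. So $\mh(x)\ge(1-n^{-1/4})e^{-x}$ on $[0,2\ell]$. If also $\max_iX_i\le2\ell$, the equality case of \eqref{eq:kkt} shows that every support point satisfies
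\begin{equation}\label{eq:nec}
Q_n\big[\lambda^ae^{(1-\lambda)X}\big]\ge1-n^{-1/4}.
\end{equation}

\noindent\textbf{Step 2 (the large variance is overlooked).}
Let $f_\lambda$ be the Gamma density with shape $a$ and rate $\lambda$. Define $z\sim\ell$ by $nf_1(z)=1$, and put
\[
T(\lambda):=\sum_{i\ge2}e^{-(1-\lambda)(z-X_i)}\ind\{X_i\le z\}.
\]
We have $nf_1(x)\le e^{z-x}$ for $x\le z$. So for $0\le\lambda\le1/4$, the variances of $T(\lambda)$ and $T'(\lambda)$ are at most $\int_0^\infty e^{-u/2}du=2$ and $\int_0^\infty u^2e^{-u/2}du=16$. It follows that $\EE\sup_{\lambda\le1/4}|T-\EE T|\le\sqrt2+1<3$. Also $\PP[\max_{i\ge2}X_i\le z]\to e^{-1}$, and $e^{-1}-3/20>1/5$. Hence, for large $n$, the event
\[
\max_{i\ge2}X_i\le z,\qquad\sup_{\lambda\le1/4}|T-\EE T|\le20,\qquad X_1\le\ell/2,\qquad Y_1\ge80\ell
\]
has probability at least $p:=\frac15\PP[\chi^2_\nu\le1/\theta]\,\PP[\chi^2_1\ge160/\theta]$.

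On this event, all support points are at least $a/z$, by \eqref{eq:supp}. Let $a/z\le\lambda\le1/40$. Then
\[
f_\lambda(z)\,\EE T(\lambda)\le\int_0^zf_\lambda\le1-\frac{f_\lambda(z)}\lambda,\qquad\frac{f_\lambda(z)}\lambda\gtrsim e^{-z/40}\ge n^{-1/20}.
\]
Consequently,
\[
Q_n\big[\lambda^ae^{(1-\lambda)X}\big]\le f_\lambda(z)T(\lambda)+n^{-1/2}\le1-\frac{f_\lambda(z)}{2\lambda}+n^{-1/2}<1-n^{-1/4}.
\]
So when \eqref{eq:nec} holds, all support points exceed $1/40$, and $P_1\le e^{-Y_1/40}\le n^{-2}$. We conclude that $\liminf_n\PP[P_1\le\alpha/n]\ge p$ for every $\nu\ge2$.

\medskip\noindent\textbf{Step 3 (the other units still spend the level $\alpha$).}
Let $\nu\ge4$. Apply Lemma~\ref{le:local} with $B=\theta\ell$, and work on $\Omega\cap\{W\le b^3\}$, whose probability tends to one. Here $x_2\le\ell$, because $m(x)\le e^{-x}+1/n$. Fix $x'\ge2$. We claim that
\begin{equation}\label{eq:notcons}
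\pi_{\hG}(x',y)\le(1+o(1))\,s\quad\text{uniformly over $y$ with }s:=\EE[e^{-yA}]\ge\alpha/(2n).
\end{equation}
Let $\zeta$ be uniform on $[x',x'+1]$ and independent of $A$, and now let $\kappa$ denote the density of $\zeta+Ay$. Then $\kappa\le\min(1,y^{-1/2})$, and $\kappa$ vanishes below $\max(2,y)$. Moreover,
\[
\int\kappa m=(1-1/n)\,s\,\EE e^{-\zeta}+O(\ell^{-a}/n)=(1+o(1))\,s\,\EE e^{-\zeta}.
\]
If $s\ge\ell^4/n$, the Cauchy--Schwarz inequality gives $(\int\kappa|\delta|)^2\lesssim h^2(\hG,G_*)\int\kappa\mb=o(s)\int\kappa\mb$. Otherwise $y\ge\ell/2$, and we take $c=b$. Then \eqref{eq:back}, with $x=1$ and $w'=2$, gives $|\delta-g_c|\le2\mb/b$ on $[2,\infty)$. Lemma~\ref{le:local}b gives
\[
\Big(\int\kappa|g_c|\Big)^2\lesssim\frac{b^4\ell}n\,\ell^{1/2-a}\int\kappa\mb=o(s)\int\kappa\mb .
\]
In both cases $\int\kappa\mh\le(1+o(1))\,s\,\EE e^{-\zeta}$. Monotonicity in $x$ gives $\pi_{\hG}(x',y)\,\EE\mh(\zeta)\le\int\kappa\mh$, and Lemma~\ref{le:local}a gives $\EE\mh(\zeta)\to\EE e^{-\zeta}$. This proves \eqref{eq:notcons}.

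Fix $\epsilon\in(0,1)$. The variables $U_i:=2\{1-\Phi(|Z_i|)\}$, $i\ge2$, are iid uniform and independent of $(X_1,\dots,X_n,Y_1)$. By \eqref{eq:notcons}, for large $n$, each of the $n'$ units $i\ge2$ with $X_i\le x'$ satisfies $P_i\le(1+\epsilon)\max\{U_i,\alpha/(2n)\}$. So BH makes a discovery if, for some $j\ge1$, at least $j$ of these $U_i$ are at most $\alpha j/\{(1+\epsilon)n\}$.

The identity of \citet{simes} states that the order statistics of $n'$ iid uniform variables satisfy $\PP[U_{(j)}\le\alpha'j/n'\text{ for some }j]=\alpha'$ for $\alpha'\in[0,1]$. The event above therefore has probability $\alpha n'/\{(1+\epsilon)n\}$ given $(X_1,\dots,X_n,Y_1)$. These variables determine $P_1$, and $n'/n\to\int_0^{x'}f_1$ in probability. Letting $x'\to\infty$ and $\epsilon\to0$, and using Step 2, we obtain
\[
\liminf_n\FDR_n\ge\alpha+(1-\alpha)\liminf_n\PP[P_1\le\alpha/n]\ge\alpha+(1-\alpha)p .
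\]
This completes the proof.\qed

\end{document}
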